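\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\RV}{RV}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}

\title{Rational orbits and orbital integrals in every residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

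\begin{abstract}
Cluckers and Denef proved two theorems on homogeneous spaces of linear groups over local fields of sufficiently large residue characteristic $p$: rational orbits are determined by angular components and valuations modulo some $d$, and orbital integrals have degree at most $0$. We extend the first theorem to all actions of all algebraic groups, over all henselian fields of characteristic zero. For linear groups we give an explicit $d$, and show that ordinary angular components suffice when $p>\max(r+1,c)$, where $r$ and $c$ bound the rank and the number of components of the stabilizers. We prove the degree bound at every prime of good reduction above the same threshold. The threshold is sharp for both statements. For all primes and all actions, we bound the degree by a local height of the orbit.
\end{abstract}

\maketitle

\section{Introduction}

Let $F\subset\mathbb C$ be a number field. Let $G$ be an algebraic group over $F$ acting on an $F$-variety $X$ (reduced, separated, of finite type), and let $U\subset X$ be an affine open subset.

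\subsection{Known results}
Cluckers and Denef \cite{CD} assume that $G$ is linear, that $X$ is homogeneous and has an absolutely irreducible component, and that $K$ is a non-archimedean local field whose residue characteristic exceeds an unspecified bound. They prove the following.
\begin{enumerate}
\item[(i)] The $G(K)$-orbit of $x\in U(K)$ is determined by the angular components of finitely many regular functions at $x$, together with their valuations modulo an unspecified integer $d$.
\item[(ii)] The orbital integrals \eqref{eq:I} below are rational functions of degree $\le0$, with a uniform denominator.
\end{enumerate}
Statement (ii) extends Denef's bound for Igusa's zeta function \cite{De}.

Hrushovski \cite{Hr} proved a conjecture of \cite{CD} on finite imaginaries, which extends (i) to other definable equivalence relations with finitely many classes. That theorem concerns pseudo-finite residue fields of characteristic zero, so it again applies to unspecified large primes. Over general henselian fields of residue characteristic zero, he showed that the set of orbits on a homogeneous space is analysable over the tame sorts.

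Cluckers and Halupczok \cite{CH} treat definable integrals uniformly in all $p$-adic fields. They obtain rationality in $t=q^{-s}$, uniform denominators, and a bound for the pole at $t=0$ that is affine in the ramification index. I know of no earlier version of (i) or (ii) with a general explicit condition on the prime, or for arbitrary actions.

\subsection{Orbits}
All data over $F$ are spread out over some $\OO_F[1/N_0]$. A statement holds \emph{for $K$ of characteristic zero or large} if, for some $N_0$, it holds for all $K$ equipped with a homomorphism $\OO_F[1/N_0]\to K$. This excludes no field containing $F$, whatever its residue characteristic.

A henselian field $K$ has a nontrivial valuation $v$ of any rank, with ring $\OO$ and maximal ideal $\mm$. An \emph{angular component} $\ac_N$ is a homomorphism $K^\times\to(\OO/N\mm)^\times$ extending reduction on $\OO^\times$. If the integer $N$ is a unit of $\OO$, this is an ordinary angular component. Write $a\equiv_{d,N}b$ if $a=b=0$, or if $ab\neq0$ and
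\[
\ac_N(a)=\ac_N(b),\qquad v(a)-v(b)\in d\,v(K^\times).
\]

Let $m(r)$ be the least common multiple of the orders of the finite subgroups of $\GL_r(\ZZ)$. By Minkowski's theorem,
\[
m(r)=\prod_{\ell\text{ prime}}\ell^{\,\sum_{k\ge0}\lfloor r/(\ell^k(\ell-1))\rfloor},
\]
so its prime factors are at most $r+1$. For a linear group $H$ over an algebraically closed field, with maximal torus $T$, put $W(H)=\pi_0(N_H(T))$. Since $N_H(T)^0=Z_{H^0}(T)$, we have
\begin{equation}\label{eq:W}
W(H)\hookrightarrow\pi_0(H)\times\Aut X_*(T).
\end{equation}
Say that $H$ is \emph{bounded by $(r,c,e)$} if $\dim T\le r$, $|\pi_0(H)|\le c$, and the exponent of $W(H)$ divides $e$. If $G$ is linear, one triple bounds all the stabilizers, since they form a family of finite type. One can always take $e=c!\,m(r)$.

\begin{mainthm}\label{A}
Let $G$, $X$ and $U$ be arbitrary.
\begin{enumerate}
\item There are finitely many $f_i\in F[U]$ and integers $d,N\ge1$ with the following property. Let $K$ be a henselian field of characteristic zero or large, with an angular component $\ac_N$. Let $x,y\in U(K)$ lie in the same $G(\bar K)$-orbit. If $f_i(x)\equiv_{d,N}f_i(y)$ for all $i$, then $y\in G(K)x$.
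\item If $G$ is linear and the stabilizers of the points of $X(\mathbb C)$ are bounded by $(r,c,e)$, one can take
\[
d=e\,m(r),\qquad N=\text{a power of }\max(r+1,c)!\,.
\]
Thus ordinary angular components suffice in residue characteristic $0$ or $p>\max(r+1,c)$.
\end{enumerate}
\end{mainthm}

Part (2) assumes nothing about the reduction of $G$, of $X$, or of the action.

\subsection{Orbital integrals}
Fix $f,g_1,\dots,g_l\in F[U]$ and a regular $n$-form $\omega$ on $U$. Let $K$ be a non-archimedean local field with normalized valuation $\ord$, uniformizer $\pi$ and residue cardinality $q$. Put $t=q^{-s}$. Define $\Omega(K)\subset U(K)$ by $f\ne0$ and, for each $i$, a fixed one of the conditions $g_i\in\OO$, $g_i\in\mm$. For $x\in X(K)$ with orbit of dimension $n$, put
\begin{equation}\label{eq:I}
I_{K,x}(s)=\int_{G(K)x\,\cap\,\Omega(K)}|f|^s\,|\omega|.
\end{equation}
We consider only pairs $(K,x)$ for which this converges for at least one real $s$. The rational forms allowed in \cite{CD} are covered by shrinking $U$. The degree of a rational function of $t$ is the degree of its numerator minus that of its denominator.

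\begin{mainthm}\label{B}
Let $G$ and $X$ be arbitrary. There are a finite partition of $X$ into $G$-stable locally closed subvarieties $X_\alpha$, finitely many $G$-invariant regular functions $u_{\alpha j}$ on $X_\alpha$, and finitely many pairs of integers $(a_i,b_i)$ with $b_i>0$, such that the following holds. For every local field $K$ of characteristic zero or large and every $x\in X_\alpha(K)$, the product $I_{K,x}\prod_i(1-q^{a_i}t^{b_i})$ is a Laurent polynomial in $t$, and
\[
\deg I_{K,x}\le\max\bigl(0,\ \max_j(-\ord u_{\alpha j}(x))\bigr).
\]
The order of the pole at $t=0$ satisfies the same bound. In particular, if $X$ is homogeneous, there is an integer $N\ge1$ such that
\[
\deg I_{K,x}\le\ord(N)\qquad\text{for all such $K$ and $x$.}
\]
\end{mainthm}

The bound has no additive constant. So it gives (ii) when $p\nmid N$, and it covers the remaining $p$-adic fields with no restriction on ramification.

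The next theorem specifies primes at which the degree is $\le0$. Let $K$ be a $p$-adic field, and let $Z$ be the geometric orbit of $x\in X(K)$, viewed as a $K$-variety. Say that the integrand has \emph{good reduction on $Z$} if there is a smooth proper $\OO$-scheme $\mathcal Y$, with a relative strict normal crossings divisor whose complement $\mathcal Y^\circ$ has the following properties:
\begin{itemize}
\item $\mathcal Y^\circ_K$ is a dense open subset of $Z\cap U$;
\item $f$ and the $g_i$ are units on $\mathcal Y^\circ$, and $\omega$ generates its relative $n$-forms;
\item each $g_i$ extends to a morphism $\mathcal Y\to\mathbb P^1$.
\end{itemize}
This condition does not involve the group action. If $X$ is homogeneous and $f,g_i,\omega$ vanish identically on no component, it holds at almost all primes by resolution of singularities.

\begin{mainthm}\label{C}
Let $G$ be linear, $K\supset F$ a $p$-adic field, and $x\in X(K)$. Suppose that the geometric stabilizer of $x$ has rank $r$ and $c$ components. If $p>\max(r+1,c)$ and the integrand has good reduction on the orbit of $x$, then $\deg I_{K,x}\le0$.
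\end{mainthm}

Section~\ref{sec:sharp} shows that, for given bounds $r$ and $c$, no prime $p\le\max(r+1,c)$ can be allowed in Theorem~\ref{A}(2) or Theorem~\ref{C}. It also shows that the linear growth in Theorem~\ref{B} occurs, and that our $d$ is optimal for homogeneous spaces of connected linear groups with finite stabilizers. I do not claim that $d$ is optimal in general. The functions $f_i$ and the exponent in $N$ come from compactness and are not explicit. As in \cite{CD}, fields of small positive characteristic are not treated.

\subsection{Method and credits}
A failure of Theorem~\ref{A} produces two close embeddings of one field into a henselian field. We compare the resulting maps of Galois groups by ramification theory. The group-theoretic input is Lemma~\ref{lem:constant}, a version of \cite[Lemma B]{CD} without linearity or a base point. Its use of torus normalizers and unique divisibility follows \cite{CD}, and it is related to the reductions to finite subgroups in \cite{CGR,LA}. The main new step is Proposition~\ref{prop:key}, which controls wild inertia in the field of definition of the orbit. Computing degrees on a resolution is Denef's method \cite{De}.

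We use the following consequence of Rosenlicht's theorem \cite[Theorem 2]{Ro}; see also \cite[Theorem 1.1]{BGR}.

\smallskip
\noindent\textbf{(R)} \emph{Every nonempty $G$-variety has a nonempty $G$-stable open subset with a smooth surjective invariant morphism $\theta$ to an integral affine variety, whose geometric fibres are orbits.}
\smallskip

For disconnected $G$, apply Rosenlicht's theorem to $G^0$ and then divide by $G/G^0$. By noetherian induction, $X$ has a finite partition into $G$-stable strata admitting such morphisms.

\section{Close embeddings}

In this section and the next, all fields other than residue fields have characteristic zero. Write $\Gamma_L=\Gal(\bar L/L)$. For a valued field $K$, let $\rv\colon K^\times\to\RV(K)=K^\times/(1+\mm)$ be the projection.

The first lemma recovers congruences from angular components. A similar device in residue characteristic zero appears in \cite[\S2]{CD}.

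\begin{lemma}\label{lem:five}
Let $K$ be a valued field, $\mathfrak a\subset2\mm$ an ideal of $\OO$, and $\Pi\subset K^\times$ a subgroup with $\Pi\cap\OO^\times\subset1+\mathfrak a$. Let $a\in\OO$ and $b\in K$. Suppose that $\ell(b)\in\Pi\,\ell(a)$ for each of the polynomials $\ell=z,\ z+1,\ z-1,\ z+2,\ 2z+1$. Then $b-a\in\mathfrak a$.
\end{lemma}

\begin{proof}
If one of these polynomials, or a quotient of two of them, takes unit values at both $a$ and $b$, then these values are congruent modulo $\mathfrak a$. Note that $1\not\equiv-1\pmod{2\mm}$.

Suppose that $b\notin\OO$. If $a$ and $a+1$ are units, the two values of $(z+1)/z$ differ by the unit $1/a-1/b$. If $a\in\mm$, the values of $(z-1)/(z+1)$ are $-1$ and $1$ modulo $2\mm$. If $a\in-1+\mm$, the same is true of $(z+2)/z$. Each case is impossible, so $b\in\OO$.

If $z$ or $z+1$ is a unit at both points, we are done. Otherwise one point lies in $\mm$ and the other in $-1+\mm$. Then $2z+1$ takes the values $1$ and $-1$ modulo $2\mm$, which is impossible.
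\end{proof}

\begin{definition}
Let $K$ be henselian. Two field embeddings $\iota_1,\iota_2\colon L\to K$ are \emph{$d$-close} if:
\begin{enumerate}
\item[(a)] they induce the same valuation ring $\OO_L$ on $L$, and agree modulo $\mm$ on $\OO_L$;
\item[(b)] there is a homomorphism $\lambda\colon L^\times\to\RV(K)$ with torsion-free image such that $\rv(\iota_2z/\iota_1z)=\lambda(z)^d$ for all $z\in L^\times$.
\end{enumerate}
\end{definition}

We recall some ramification theory \cite[Chapters 3 and 5]{EP}. Let $w$ be a valuation on $\bar L$, with value group $\bar\Lambda$ and residue field $\bar k$. Let $\Lambda$ and $k$ be those of $L$. The group $\Gamma_L$ is transitive on the extensions of $w|_L$. Let $D_L\supset I_L\supset P_L$ be the decomposition, inertia and wild inertia groups. Then $D_L/I_L=\Aut(\bar k/k)$, and
\begin{equation}\label{eq:tame}
I_L/P_L\xrightarrow{\ \sim\ }\Hom(\bar\Lambda/\Lambda,\bar k^\times),\qquad
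\tau\longmapsto\bigl(w(z)\mapsto\overline{\tau z/z}\bigr).
\end{equation}
Conjugation by $D_L$ on the left corresponds to its action on $\bar k^\times$. The group $P_L$ consists of the elements of $D_L$ acting trivially on $\RV(\bar L)$. It is pro-$p$ in residue characteristic $p>0$, and trivial in residue characteristic zero.

\begin{lemma}\label{lem:galois}
Let $\iota_1,\iota_2\colon L\to K$ be $d$-close and agree on a subfield $E$. Extend $\iota_1$ to $j_1\colon\bar L\to\bar K$, and give $\bar L$ and $\bar E\subset\bar L$ the induced valuation $w$. Then $\iota_2$ has an extension $j_2$, inducing the same valuation ring, with the following properties. Define $\rho_i\colon\Gamma_K\to D_L$ by $\gamma j_i=j_i\rho_i(\gamma)$.
\begin{enumerate}
\item On $\bar E$ we have $j_2=j_1\varepsilon$ for some $\varepsilon\in P_E$.
\item There is a continuous cocycle $\kappa\colon\Gamma_K\to\ker(I_L/P_L\to I_E/P_E)$, for conjugation through $\rho_1$, such that
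\[
\rho_2(\gamma)\rho_1(\gamma)^{-1}=\kappa(\gamma)^d\quad\text{in }D_L/P_L.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $\lambda$ is torsion-free, so $\lambda$ is trivial on $\OO_L^\times$ and on $E^\times$. It therefore defines a homomorphism on $\Lambda$ which, for the same reason, is trivial on $\Lambda\cap w(\bar E^\times)$. Since $\RV(\bar K)$ is divisible, $\lambda$ extends to a homomorphism $\bar\lambda\colon\bar\Lambda\to\RV(\bar K)$ that is trivial on $w(\bar E^\times)$.

Choose any extension $j_2$. After composing it with an element of $\Gamma_L$, it induces the valuation ring of $w$. After composing with an element of $D_L$, it induces the same embedding of $\bar k$ as $j_1$. Then
\[
w(z)\longmapsto\rv(j_2z/j_1z)\,\bar\lambda(w(z))^{-d}
\]
is a well-defined homomorphism on the torsion group $\bar\Lambda/\Lambda$. The torsion elements of $\RV(\bar K)$ are the roots of unity of the residue field, which we identify through $j_1$ with those of $\bar k$. By \eqref{eq:tame}, composing $j_2$ with an element of $I_L$ makes this homomorphism trivial. Thus
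\begin{equation}\label{eq:j}
\rv(j_2z/j_1z)=\bar\lambda(w(z))^d\qquad(z\in\bar L^\times).
\end{equation}
On $\bar E$ we have $j_2=j_1\varepsilon$ with $\varepsilon\in D_E$. By \eqref{eq:j}, $\varepsilon$ acts trivially on $\RV(\bar E)$. This proves (1).

For $\gamma\in\Gamma_K$, the homomorphism $\gamma\bar\lambda/\bar\lambda$ is trivial on $\Lambda+w(\bar E^\times)$. Through \eqref{eq:tame} it defines an element $\kappa(\gamma)$ of the stated kernel, and $\kappa$ is a continuous cocycle. Apply $\gamma$ to \eqref{eq:j}, and divide by \eqref{eq:j} for the element $\rho_2(\gamma)z$. This gives
\[
\rv\,j_1\!\left(\frac{\rho_2(\gamma)z}{\rho_1(\gamma)z}\right)=(\gamma\bar\lambda/\bar\lambda)(w(z))^d,
\]
which is (2).
\end{proof}

\section{Close embeddings give conjugate points}

Let $E\subset L$ be fields, $G$ an algebraic group over $E$, and $Z$ a homogeneous space of $G$ over $E$. We do not assume that $Z(E)\neq\emptyset$. Let $\xi\in Z(L)$ have stabilizer $H$. Choose a maximal torus $T$, defined over $L$, of the largest connected linear subgroup of $H$. Put $\mathcal N=N_H(T)$.

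\begin{lemma}\label{lem:constant}
There is $g\in G(\bar L)$ such that $g^{-1}\xi$ and $g^{-1}Tg$ are defined over $\bar E$, and $a_\sigma:=g^{-1}\sigma(g)$ lies in $G(\bar E)$ for all $\sigma\in\Gamma_L$.
\end{lemma}

\begin{proof}
Let $\mathcal P\subset G(\bar L)/G(\bar E)$ be the set of cosets $gG(\bar E)$ such that $g^{-1}\xi$ and $g^{-1}Tg$ are defined over $\bar E$. The group $\Gamma_L$ acts on $\mathcal P$ with finite orbits. We need a fixed point.

Over an algebraically closed field, $G$ is transitive on pairs consisting of a point of $Z$ and a maximal torus of its stabilizer. Hence $\mathcal P$ is nonempty and $\mathcal N(\bar L)$ is transitive on it. For $gG(\bar E)\in\mathcal P$, the group $g^{-1}\mathcal Ng$ is defined over $\bar E$, and each of its components has an $\bar E$-point. So $\mathcal N^0(\bar L)$ is already transitive.

The group $\mathcal N^0$ is solvable. Indeed, its largest connected linear subgroup is a Cartan subgroup, hence nilpotent, and the quotient is an abelian variety by Chevalley's theorem. Let $Q_0=\mathcal N^0$ and $Q_{i+1}=[Q_i,Q_i]$. We show by induction that $\mathcal P$ contains a $\Gamma_L$-stable $Q_i(\bar L)$-orbit $\mathcal P_i$, starting with $\mathcal P_0=\mathcal P$.

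The abelian group $Q_i(\bar L)/Q_{i+1}(\bar L)$ is transitive on $Q_{i+1}(\bar L)\backslash\mathcal P_i$. So this set is a torsor under a quotient $V$, compatibly with the Galois actions. A point $gG(\bar E)\in\mathcal P_i$ identifies the abstract group $V$ with $A(\bar L)/A(\bar E)$, where
\[
A=g^{-1}Q_ig\big/g^{-1}Q_{i+1}g
\]
is a connected commutative group over $\bar E$. Multiplication by a positive integer on $A$ is surjective with finite kernel. Therefore $V$ is a $\QQ$-vector space. The group $\Gamma_L$ acts on the torsor by affine maps, and fixes the barycentre of any of its finite orbits. This gives $\mathcal P_{i+1}$. When $Q_i=1$ we have a fixed point.
\end{proof}

\begin{prop}\label{prop:key}
Let $K$ be henselian of residue characteristic $p\ge0$, and let $\iota_1,\iota_2\colon L\to K$ agree on $E$. Then $\iota_2\xi\in G(K)\,\iota_1\xi$ in each of the following cases.
\begin{enumerate}
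\item $p=0$, and the embeddings are $d$-close for every $d\geq1$.
\item $G$ is linear, $H_{\bar L}$ is bounded by $(r,c,e)$, the embeddings are $e\,m(r)$-close, and $p=0$ or $p>\max(r+1,c)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the obstruction.}
Take $g$ as in Lemma~\ref{lem:constant}. The field $\tilde L=L\bar E(g)$ is Galois over $L$, since $\sigma(g)=ga_\sigma$. Put
\[
\mathcal E=\Gal(\tilde L/L),\qquad S=\Gal(\tilde L/L\bar E).
\]
The group $S$ is finite and fixes $G(\bar E)$. The cocycle identity for $a$ gives
\[
a_{\tau\sigma}=a_\tau a_\sigma,\qquad a_{\sigma\tau\sigma^{-1}}=a_\sigma\sigma(a_\tau)a_\sigma^{-1}\qquad(\tau\in S,\ \sigma\in\mathcal E).
\]
Moreover $a_\tau$ fixes $g^{-1}\xi$ and normalizes $g^{-1}Tg$. Hence $\phi(\tau)=ga_\tau g^{-1}$ is an injective homomorphism $S\to\mathcal N(\bar L)$, and
\begin{equation}\label{eq:equiv}
\phi(\sigma\tau\sigma^{-1})=\sigma(\phi(\tau)).
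\end{equation}

Suppose that $j_1,j_2\colon\tilde L\to\bar K$ extend $\iota_1,\iota_2$ and \emph{agree on $\bar E$}. Define $\rho_i\colon\Gamma_K\to\mathcal E$ as before. Then $\delta_\gamma=\rho_2(\gamma)\rho_1(\gamma)^{-1}$ is a cocycle with values in $S$, for conjugation through $\rho_1$. The element $b=j_2(g)j_1(g)^{-1}$ sends $\iota_1\xi$ to $\iota_2\xi$, and
\begin{equation}\label{eq:obs}
b^{-1}\gamma(b)=j_1\bigl(g\,a_{\rho_2(\gamma)}a_{\rho_1(\gamma)}^{-1}\,g^{-1}\bigr)=j_1\phi(\delta_\gamma).
\end{equation}
If this cocycle is trivial in $H^1(K,\iota_1H)$, then $bh\in G(K)$ for some $h\in(\iota_1H)(\bar K)$, and we are done.

In case (1), apply Lemma~\ref{lem:galois} with $d=|S|$. The wild inertia groups are trivial. So $j_1=j_2$ on $\bar E$, the image of $\kappa(\gamma)$ in $\mathcal E$ lies in $S$, and $\delta_\gamma=1$. This proves case (1). From now on we are in case (2), and $m=m(r)$, $d=em$.

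\smallskip
\emph{Step 2: we may assume that $E$ is algebraically closed in $L$.}
Embed $G$ in $\GL_n$ and replace $Z$ by the homogeneous space $\GL_n\times^GZ$. Stabilizers and transporters of points of $Z$ do not change. So we may assume that $G=\GL_n$.

Let $\mathbf u$ be an $n\times n$ matrix of indeterminates. Let $K^+$ be the iterated Laurent series field over $K$ in its entries, with the composite valuation. It is henselian and has the same residue field as $K$. Extend $\iota_1,\iota_2$ to $L(\mathbf u)\to K^+$ by fixing $\mathbf u$. If $z\in L(\mathbf u)^\times$ has leading term $z_0\mathbf u^\mu$, then $\rv(\iota_iz)=\rv(\iota_i(z_0)\mathbf u^\mu)$. So the extensions are $d$-close, with $\lambda(z)=\lambda(z_0)$.

The point $\xi^+=\mathbf u\xi$ lies over the generic point of $Z$. Since $Z$ is geometrically integral, $E$ is algebraically closed in $E(\xi^+)\cong E(Z)$. The proposition for $\xi^+$ and $E(\xi^+)\to K^+$ gives a $K^+$-point of the transporter from $\iota_1\xi$ to $\iota_2\xi$. A henselian field is large, hence existentially closed in its Laurent series field \cite[Proposition 1.1]{Po}. Applying this $n^2$ times gives a $K$-point.

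We therefore assume that $E$ is algebraically closed in $L$, and use the notation of Step 1. Then $\mathcal E\to\Gamma_E$ is surjective with kernel $S$. Take $j_1,j_2,\varepsilon,\kappa$ from Lemma~\ref{lem:galois}.

\smallskip
\emph{Step 3: wild inertia.}
The group $\mathcal N^0$ is the product of $T$ and a unipotent group, so its torsion lies in $T$. Thus, with $S_0=\phi^{-1}(T)$, the quotient $S/S_0$ embeds in $W(H_{\bar L})$. Write $S_0=S'\times S_p$, where $S_p$ is the $p$-primary part (trivial if $p=0$). All these subgroups are normal in $\mathcal E$, by \eqref{eq:equiv}. Let $\mathcal D$ and $\mathcal R$ be the preimages of $D_E$ and $P_E$ in $\mathcal E$.

We claim that there is a subgroup $P$, normal in $\mathcal D$ and containing the image of $P_L$, such that
\begin{equation}\label{eq:P}
\mathcal R=SP,\qquad S\cap P=S_p.
\end{equation}
If $p=0$, take $P=1$. Otherwise let $P$ be a Sylow pro-$p$ subgroup of $\mathcal R$. It surjects onto $P_E$, and $|S/S_0|$ is prime to $p$ by \eqref{eq:W}. This gives \eqref{eq:P}.

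Choose a pro-$p$ subgroup of $\Gamma_L$ that maps onto $P$. Since $p>\max(r+1,c)$, it acts trivially on $\pi_0(H_{\bar L})$ and on $X_*(T)$. By \eqref{eq:W} and \eqref{eq:equiv}, it acts trivially on $S/S_0$. It acts on $\bar E$ through $P_E$, so it fixes the roots of unity of order prime to $p$. Hence it fixes the prime-to-$p$ torsion of $T$, and acts trivially on $S_0/S_p$.

A pro-$p$ group acting on a finite group of order prime to $p$, trivially on a normal subgroup and on the quotient, acts trivially. So $[P,S]\subset S_p\subset P$. Thus $P$ is normal in $\mathcal R$, and is its only Sylow pro-$p$ subgroup. It follows that $P$ is normal in $\mathcal D$ and contains the image of $P_L$. This proves the claim.

\smallskip
\emph{Step 4: the obstruction vanishes.}
Lift $\varepsilon$ to $\tilde\varepsilon\in P$, and replace $j_2|_{\tilde L}$ by $j_2\tilde\varepsilon^{-1}$. Now $j_1=j_2$ on $\bar E$, so Step 1 applies. The replacement conjugates $\rho_2$ by $\tilde\varepsilon$, and so does not change it modulo $P$.

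The cocycle $\kappa$ induces a cocycle $\bar\kappa$ with values in a $\Gamma_K$-stable abelian subgroup of $\mathcal R/P=S/S_p$. By Lemma~\ref{lem:galois}(2),
\[
\delta_\gamma\equiv\bar\kappa(\gamma)^{em}\pmod{S_p}.
\]
The cocycle $\bar\kappa^e$ takes values in $S_0/S_p\cong S'$. Therefore $\delta$ takes values in $S_0$, and is the product of the $m$-th power of a cocycle in $S'$ and a cocycle in $S_p$.

The torus $\iota_1T$ splits over an extension of $K$ of degree dividing $m$. So $H^1(K,\iota_1T)$ is killed by $m$, which is prime to $|S_p|$. Both factors of $\delta$ therefore become trivial in $H^1(K,\iota_1T)$. Hence \eqref{eq:obs} is trivial.
\end{proof}

\section{Proof of Theorem~\ref{A}}

Enumerate $F[U]$ as $f_1,f_2,\dots$. For part (1), put $d_n=N_n=(n+1)!$. For part (2), put $d_n=e\,m(r)$ and $N_n=(\max(r+1,c)!)^n$.

Suppose that the assertion fails. Then for each $n$ there is a counterexample $(K_n,\ac_{N_n},x_n,y_n)$ for the data $f_1,\dots,f_n,d_n,N_n$. We may require the characteristic of $K_n$ to be zero, or else larger than $n$ and $N_n$ and large enough for these data to be defined.

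Take a nonprincipal ultraproduct. We obtain a henselian field $K\supset F$ and points $x,y\in U(K)$ with $y\notin G(K)x$. They are geometrically conjugate, since this is a constructible condition. In part (2), if $r=0$ and $c=1$, the stabilizer of $x$ is connected unipotent. Its $H^1$ vanishes, which is already a contradiction. So we may assume that every $N_n$ is even.

Let $\Pi\subset K^\times$ be the ultraproduct of the groups $\ker(\ac_{N_n})$. Then $v(\Pi)=v(K^\times)$, and $f_i(y)\in\Pi f_i(x)$ for every $i$. In particular $x$ and $y$ lie over the same point of the scheme $U$. Let $L$ be its residue field and $\xi\in U(L)$ the canonical point. Then $x=\iota_1\xi$ and $y=\iota_2\xi$ for two $F$-embeddings $\iota_i\colon L\to K$. For all $z\in L^\times$,
\begin{equation}\label{eq:Pi}
\iota_2z/\iota_1z\in\Pi,\qquad v(\iota_2z/\iota_1z)\in d\,v(K^\times).
\end{equation}
Here $d$ is arbitrary in part (1), and $d=e\,m(r)$ in part (2).

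Let $p$ be the residue characteristic of $K$. We define a henselian valuation ring $(\OO',\mm')$ of $K$.
\begin{itemize}
\item If $p=0$, or if $p$ divides no $N_n$, put $\OO'=\OO$. Here $p\ne2$.
\item Otherwise put $\OO'=\OO[1/p]$. This coarsening is henselian and has residue characteristic zero. Its maximal ideal $\mm'=\bigcap_kp^k\OO$ is nonzero, since it contains the class of $(p^n)_n$. In this case every power of $p$ divides $N_n$ for large $n$.
\end{itemize}
In both cases $\mm'\subset2\mm$ and $\Pi\cap\OO^\times\subset1+\mm'$.

By Lemma~\ref{lem:five} with $\mathfrak a=\mm'$, if one of $\iota_1z,\iota_2z$ lies in $\OO$, then their difference lies in $\mm'$. The same holds with $\OO'$ in place of $\OO$: in the second case, multiply $z$ by a power of $p$. This is condition (a) of closeness for $\OO'$.

The image of $\Pi$ in $K^\times/(1+\mm')$ is $\Pi/(\Pi\cap\OO^\times)\cong v(K^\times)$, which is torsion-free. By \eqref{eq:Pi}, the class of $\iota_2z/\iota_1z$ has a unique $d$-th root $\lambda(z)$ in this image. This gives condition (b). So the embeddings are $d$-close for $\OO'$. The residue characteristic of $\OO'$ is $0$ in part (1), and is $0$ or greater than $\max(r+1,c)$ in part (2).

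The point $\xi$ lies in a stratum with a morphism $\theta$ as in (R). Put $E=F(\theta(\xi))\subset L$, and let $Z$ be the corresponding fibre of $\theta$. Since $\theta(x)=\theta(y)$, the embeddings agree on $E$. In part (2) the stabilizer of $\xi$ is bounded by $(r,c,e)$, since $L$ embeds in $\mathbb C$ over $F$. Proposition~\ref{prop:key} gives $y\in G(K)x$, a contradiction. \qed

\section{Proof of Theorem~\ref{B}}

\begin{lemma}\label{lem:sum}
Let $K$ be a local field, $\Sigma\subset\{1,\dots,n\}$, and $k\ge0$, $d\ge1$ integers. Let $\mathbb D=\prod_i\mathbb D_i\subset K^n$, where $\mathbb D_i=\{z\ne0:\ord z>k\}$ for $i\in\Sigma$, and $\mathbb D_i$ is a ball otherwise. Let $\Phi\subset\mathbb D$ be measurable. Suppose that membership of $z\in\mathbb D$ in $\Phi$ does not change when a coordinate $z_i$, $i\in\Sigma$, is multiplied by $\pi^d$. For integers $n_i,\nu_i$, put $y_i=q^{-\nu_i}t^{n_i}$. If $\Phi$ has positive measure, the integral
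\[
\int_\Phi\prod_{i\in\Sigma}|z_i|^{n_is+\nu_i-1}\,|dz|
\]
converges exactly when all $y_i<1$, and then equals
\[
\sum_{a\in\{1,\dots,d\}^\Sigma}c_a\prod_{i\in\Sigma}\frac{y_i^{k+a_i}}{1-y_i^d}
\]
with constants $c_a\ge0$. Its poles at $t=0$ and $t=\infty$ have order at most $k\sum_{i\in\Sigma}|n_i|$.
\end{lemma}

\begin{proof}
Split $\Phi$ according to the values $\ord z_i=k+a_i+dl_i$, with $l_i\ge0$, and sum the geometric series in the $l_i$. For $1\le a\le d$, the function $y^a/(1-y^d)$ is regular at $y=0$ and at $y=\infty$.
\end{proof}

\subsection*{Charts}
Take $f_i,d,N$ from Theorem~\ref{A}. By noetherian induction, it suffices to treat a nonempty $G$-stable open subset of each nonempty $G$-stable closed subvariety. So we may assume that there is a morphism $\theta\colon X\to B$ as in (R), and we may shrink $B$. We may also assume that the fibres have dimension $n$ and that the generic fibre $U_\eta$ is nonempty.

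Choose a dense open $U'\subset U_\eta$ such that, on each of its connected components, each of $f,g_i,f_i,\omega$ vanishes everywhere or nowhere. By Hironaka's theorem, $U'$ has a smooth projective compactification $Y$ over $F(B)$, with strict normal crossings boundary, on which the $g_i$ extend to morphisms to $\mathbb P^1$. Cover $Y$ by finitely many affine opens $V_j$, each with \'etale coordinates $z_1,\dots,z_n$, such that:
\begin{itemize}
\item the boundary in $V_j$ is defined by a product of some of the $z_i$, called the boundary coordinates;
\item each of $f,g_i,f_i,\omega/dz$ is zero, or a unit times a Laurent monomial in the boundary coordinates;
\item the exponents in the monomial of each $g_i$ are all $\ge0$ or all $\le0$.
\end{itemize}
After refining the cover, $V_j=\{\sigma_j\ne0\}$ for sections $\sigma_j$ of one ample line bundle. The morphism to projective space defined by these sections is proper and affine, hence finite. So $\OO(V_j)$ is integral over the subalgebra generated by the $\sigma_i/\sigma_j$. Being \'etale over affine space, $V_j$ also has a presentation by equations $R(z,w)=0$, with as many equations as variables $w$, and with $J=\partial R/\partial w$ invertible on $V_j$.

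Spread all of this out over a finitely generated ring $A\ni1/N$ whose spectrum is a dense open subset of the model of $B$. We may assume that, for each field-valued point $b$ of $A$, the fibre $X_b$ is smooth and is one geometric orbit, and $U'_b$ is dense in $U_b$. Let $u_1,u_2,\dots$ be finitely many ring generators of $A$. For $b=\theta(x)\colon A\to K$, put
\[
h=\max\bigl(0,\max_i(-\ord u_i(b))\bigr).
\]
Below, $C,C_0,C_1,C_2$ are positive integers independent of $K$ and $x$.

Partition $Y_b(K)$ into the compact open sets
\[
Y_j=\{y\in V_{j,b}(K):\ |\sigma_i/\sigma_j|\le1\text{ for all }i,\quad|\sigma_i/\sigma_j|<1\text{ for }i<j\}.
\]
A fixed element of $A$ has valuation at least $-Ch$ at $b$. By integrality, the same holds on $Y_j$ for a fixed regular function on $V_j$. So a fixed unit on $V_j$, such as $N$, has valuation in $[-Ch,Ch]$ on $Y_j$.

\subsection*{Cells}
Take $C_1$ large and $C_2=2C_1$. For $y\in Y_j$, let $\mathcal C(y)$ be the set of $y'\in V_{j,b}(K)$ such that, coordinatewise,
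\[
\ord(z(y')-z(y))>C_2h,\qquad\ord(w(y')-w(y))>C_1h.
\]
By Taylor expansion, a fixed regular function $\psi$ satisfies
\[
\ord(\psi(y')-\psi(y))>(C_1-C)h\qquad\text{on }\mathcal C(y).
\]
So for $C_1$ large, $\mathcal C(y)\subset Y_j$, and each of the finitely many units $\epsilon$ in the monomial expressions satisfies
\begin{equation}\label{eq:unit}
\epsilon(y')/\epsilon(y)\in1+N\mm.
\end{equation}
The cells $\mathcal C(y)$ are open, and are the classes of an equivalence relation. They therefore form a finite partition of $Y_j$.

The map $z$ is a bijection from $\mathcal C(y)$ onto the polydisc $\ord(z-z(y))>C_2h$. Indeed, the Taylor coefficients of $J(y)^{-1}R$ at $y$ have valuation at least $-C_0h$. Substitute $z=z(y)+\pi^{C_2h}z'$ and $w=w(y)+\pi^{C_1h}w'$ in $\pi^{-C_1h}J(y)^{-1}R$. If $C_1\ge C_0$, the result is $w'+Q(z',w')$, where $Q$ has integral coefficients and $Q(0,w')$ has no terms of degree below $2$. By Hensel's lemma, for each $z'$ with entries in $\mm$ there is a unique solution $w'$ with entries in $\mm$.

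\subsection*{The integral over a cell}
The boundary and $U_b\setminus U'_b$ have measure zero, and we discard them. We also discard the charts on which $f$ or $\omega$ is zero. On a cell $\mathcal C(y)$, let $\Sigma$ index the boundary coordinates with $\ord z_i(y)>C_2h$. These range over $\{z\ne0:\ord z>C_2h\}$. Every other boundary coordinate has constant valuation, lying in $[-Ch,C_2h]$.

The conditions defining $\Omega(K)$ are constant on the cell. If the monomial of $g_i$ involves no coordinate from $\Sigma$, then $\ord g_i$ is constant. If it involves $z_k$, $k\in\Sigma$, with positive exponent, then $g_i/z_k$ is regular, so $\ord g_i>(C_2-C)h\ge0$. If the exponent is negative, the same argument gives $\ord g_i<0$.

By \eqref{eq:unit}, multiplying a coordinate from $\Sigma$ by $\pi^d$ multiplies each $f_i$ by an element of $\pi^{d\ZZ}(1+N\mm)$. Apply Theorem~\ref{A} with $\ac_N(\pi)=1$. It shows that this operation preserves $G(K)$-orbits, and also that the orbits are open in the cell.

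The contribution of the cell to $I_{K,x}$ is thus a constant times $t^a$, with $|a|\le Ch$, times an integral as in Lemma~\ref{lem:sum} with $k=C_2h$. The pairs $(n_i,\nu_i)$ come from a finite list determined by the charts. The product of the corresponding factors $1-y_i^d$ with $n_i\ne0$ is a common denominator. Up to a monomial, it has the required form. The poles of $I_{K,x}$ at $0$ and $\infty$ have order at most $Ch$, for a larger $C$. Taking the invariant functions $(u_i\circ\theta)^C$ gives the stated bound.

If $X$ is homogeneous, the invariant functions are elements of $F$. For the last assertion, take a common denominator $N$. \qed

\section{Proof of Theorem~\ref{C}}

We use Kottwitz's duality \cite[Theorem 1.2]{Ko} in the following form \cite[\S\S5 and 9]{CT}.

\smallskip
\noindent\textbf{(K)} \emph{Let $J$ be a connected linear group over a $p$-adic field $K$. The group of central extensions of $J$ by $\Gm$ is $\Pic J$. A class in $H^1(K,J)$ is trivial if its image in $\Br K$ vanishes for every such extension.}
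\smallskip

If $J$ has rank $r$, then $\Pic J$ is killed by $m(r)^2$. To see this, use the exact sequence \cite[\S6]{Sa}
\[
0\to H^1(K,X^*(J_{\bar K}))\to\Pic J\to\Pic J_{\bar K}.
\]
The first group is killed by $m(r)$. The last is dual to the fundamental group of the semisimple part of $J_{\bar K}$. Its order divides the connection index of the root system, hence the order of the Weyl group, hence $m(r)$.

We also use Abhyankar's lemma, and purity for regular schemes of dimension at most two: a finite \'etale cover or a Brauer class on a dense open subset extends if it is unramified in codimension one. See \cite[X, \S3]{SGA} and \cite[Chapter 3]{CTS}.

\begin{lemma}\label{lem:disc}
Let $K$ be a $p$-adic field and $Z$ a homogeneous space of a linear $K$-group $G$. Suppose that the geometric stabilizer has rank $r$ and $c$ components, with $p>\max(r+1,c)$. Put $k=m(r)^2$ and $R=\OO[[z]][1/p]$, and let $\xi\in Z(R[1/z])$. If $a,b\in\mm\setminus\{0\}$ and $b/a$ is a $ck$-th power in $K$, then $\xi(b)\in G(K)\xi(a)$.
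\end{lemma}

\begin{proof}
Put $B=R[w]/(aw^c-z)$ and $\bar B=B\otimes_K\bar K$. For a finite extension $K'$ containing $a^{1/c}$, we have
\[
B\otimes_KK'=\OO_{K'}[[y]][1/p],\qquad y=a^{1/c}w.
\]
So $B$ is a regular domain, $\bar B$ is a domain, and $\Pic\bar B=0$. Also $B/wB=K$.

Consider a torsor over $\bar B$ under a finite group of order prime to $p$, or a Brauer class of $\bar B$ of order prime to $p$. It is defined over some $\OO_{K'}[[y]][1/p]$, and is tamely ramified along the uniformizer of $K'$. After a suitable ramified extension of $K'$, it is unramified there. For torsors this is Abhyankar's lemma; for Brauer classes, the residue is multiplied by the ramification index. By purity it then extends to $\OO_{K'}[[y]]$. This ring is henselian with finite residue field, so the object becomes trivial after an unramified extension of $K'$. Thus all such objects over $\bar B$ are trivial.

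In particular $H^1(\bar B,\mu_k)=H^2(\bar B,\mu_k)=0$. Galois descent and the Hochschild--Serre spectral sequence now give:

\smallskip
$(*)$ \emph{Every torsor over $B$ under a finite \'etale $K$-group of order prime to $p$, and every class in $\Br(B)[k]$, comes from $K$.}
\smallskip

Let $H$ be the stabilizer of $\xi(a)$, so that $Z=G/H$. Pull back the $\pi_0(H)$-torsor $G/H^0\to G/H$ along $\xi$. Its ramification index at $z=0$ divides $c$. By Abhyankar's lemma, its pullback to $B[1/w]$ extends to $B$. By $(*)$ it is constant. It is trivial at the point $(z,w)=(a,1)$, so it is trivial. Hence $\xi$ lifts to $\xi'\in(G/H^0)(B[1/w])$, with $\xi'(a,1)$ the base point.

Let $\eta$ be the pullback along $\xi'$ of the $H^0$-torsor $G\to G/H^0$. Write $b=aw_0^c$ with $w_0\in K^{\times k}$. It suffices to show that $\eta$ is trivial at $(b,w_0)$.

A central extension of $H^0$ by $\Gm$ sends $\eta$ to a class $\beta\in\Br(B[1/w])[k]$. Let $\chi\in H^1(K,\ZZ/k)$ be such that $\beta$ and the cyclic class $(\chi,w)$ have the same residue at $w=0$. Then $\beta-(\chi,w)$ lies in $\Br(B)[k]$, and is constant by $(*)$. Since $\eta$ is trivial at $(a,1)$ and $w_0$ is a $k$-th power,
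\[
\beta(b,w_0)=\beta(a,1)+(\chi,w_0)=0.
\]
By (K), $\eta$ is trivial at $(b,w_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The set $\mathcal Y(K)=\mathcal Y(\OO)$ is a finite union of residue discs. Each is identified with $\mm^n$ by formal coordinates $z_1,\dots,z_n$ in which $f$, the $g_i$ and $\omega/dz$ are units of $\OO[[z_1,\dots,z_n]]$ times Laurent monomials. The exponents of each $g_i$ are all $\ge0$ or all $\le0$. So the conditions defining $\Omega(K)$ are constant on $(\mm\setminus\{0\})^n$.

Fix all coordinates but one at nonzero values in $\mm$. This gives a point of $Z(\OO[[z]][1/pz])$. By Lemma~\ref{lem:disc}, multiplying any coordinate by $\pi^{d}$, where $d=c\,m(r)^2$, preserves $G(K)$-orbits. Lemma~\ref{lem:sum}, with $\Sigma=\{1,\dots,n\}$ and $k=0$, shows that the contribution of each disc is regular at $t=\infty$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

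\subsection{The threshold}
Fix a prime $p$, and take $F=\QQ$ and $X=U=\Gm$. Consider two actions.
\begin{enumerate}
\item[(a)] $G=\Gm$ acts by $g\cdot x=g^px$. The stabilizer is $\mu_p$, so $(r,c)=(0,p)$.
\item[(b)] $G=\operatorname{Res}_{F'/\QQ}\Gm$ acts through the norm, where $F'\subset\QQ(\zeta_{p^2})$ has degree $p$. The stabilizer is the norm one torus, so $(r,c)=(p-1,1)$.
\end{enumerate}
Given bounds $r,c$ with $p\le\max(r+1,c)$, one of these actions satisfies the bounds. Over $\QQ_p$, the orbits are the cosets of a subgroup whose intersection with $1+p\ZZ_p$ is $1+p^k\ZZ_p$. Here $k=2$, except that $k=3$ in (a) when $p=2$.

The points $p^a$ and $p^a(1+p)$ therefore lie in different orbits. For any finite set of nonzero Laurent polynomials $f_i$ and all large $a$, the ratios $f_i(p^a(1+p))/f_i(p^a)$ lie in $1+p\ZZ_p$. So the conclusion of Theorem~\ref{A} fails whenever $p\nmid N$, for every choice of $d$ and the $f_i$.

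Now take $f=g_1=x-1$, the condition $g_1\in\mm$, and $\omega=dx$. This integrand has good reduction, with $\mathcal Y^\circ=\mathbb P^1\setminus\{0,1,\infty\}$. But
\[
I_{\QQ_p,1}=(1-p^{-1})\frac{(t/p)^k}{1-t/p}
\]
has degree $k-1>0$. So the threshold in Theorem~\ref{C} is also sharp.

\subsection{Growth of the degree}
Use the same integrand with action (a) for $p=2$, over any finite extension $K$ of $\QQ_2$. Every element of $1+4\mm$ is a square, and some element of $1+4\OO$ is not. So the coefficient of $t^j$ in $I_{K,1}$ equals $(1-q^{-1})q^{-j}$ for $j>\ord(4)$, and is smaller than this for $j=\ord(4)$. Therefore $\deg I_{K,1}=\ord(4)$. The linear dependence on ramification in Theorem~\ref{B} cannot be improved.

\subsection{The modulus}
Let $G$ be connected and linear, $X$ homogeneous with finite geometric stabilizer $H$, and $U\ne\emptyset$. Theorem~\ref{A}(2) allows $d$ to be the exponent of $H$. Conversely, every $d$ for which the conclusion of Theorem~\ref{A} holds is a multiple of this exponent.

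Indeed, let $h\in H$ have order $k$. Over a large enough $p$-adic field $K\ni\zeta_k$, the group $H$ is the stabilizer of a point $x_0\in U(K)$ and all its points are rational. Since $h$ lies in a torus of $G$, we may also assume that $h=\mu(\zeta_k)$ for a cocharacter $\mu$ defined over $K$. The rule $z^k\mapsto\mu(z)x_0$ defines a morphism $\xi\colon\Gm\to X$ whose image meets $U$. The class of $\xi(a)$ in $H^1(K,H)$ is the image of the Kummer character of $a$. So $\xi(a)\in G(K)x_0$ if and only if $a\in K^{\times k}$.

Choose $\ac_N$ with $\ac_N(\pi)=1$. For large $j$, the rational functions $f_i\circ\xi$ satisfy
\[
f_i(\xi(\pi^{kj}))\equiv_{d,N}f_i(\xi(\pi^{kj+d})).
\]
The two points are then conjugate under $G(K)$, which forces $k\mid d$.

\end{document}
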